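\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumitem}
\usepackage[colorlinks=true,allcolors=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Rob}{\mathscr{R}}
\newcommand{\Fra}{\mathscr{F}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\e}{\varepsilon}
\newcommand{\defn}[1]{\textbf{\textit{#1}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\title[The robustness of GKP codes at every noise level]{Theta series and quantum error correction:\\ the robustness of GKP codes at every noise level}
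\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The robustness of a Gottesman--Kitaev--Preskill (GKP) code is its optimal probability of correcting a Gaussian displacement. Mayrand--Royer found its asymptotics for a fixed code as the noise tends to zero, and asked for its supremum on the moduli space of polarized abelian varieties. We show that, for every code and every noise level, the robustness lies between two values of one ratio of theta series, with optimal constants. We then determine the supremum exactly for large noise. For all types in dimension $n$ whose elementary divisors have geometric mean at least $3/2$, we determine it at every noise level up to $O(\log n/\sqrt n)$: degenerate codes do asymptotically no better than the sphere-packing bound. At low rates we prove that they do better. In particular, GKP codes achieve a positive rate at a noise variance larger than the Harrington--Preskill value $\hbar/e$.
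\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

A GKP code \cite{GKP} stores a finite-dimensional quantum system in $n$ harmonic oscillators. It is described by a symplectically integral lattice $\Lambda\subset\Lambda^\perp$ in a hermitian space $V$ of complex dimension $n$, and hence by a polarized abelian variety $V/\Lambda$. Suppose that the state is displaced by a centered Gaussian vector of variance $\sigma^2$ in each real coordinate. Following Mayrand--Royer \cite{MR}, we call the success probability of the best decoder the \emph{robustness} $\Rob_\sigma(\Lambda)$, and we call $\Fra_\sigma=1-\Rob_\sigma$ the \emph{fragility}. They prove \cite[Theorem 7.6]{MR} that
\begin{equation}\label{eq:MR}
\Fra_\sigma(\Lambda)\sim\frac{2N\sigma}{\ell\sqrt{2\pi}}\exp\Big(-\frac{\ell^2}{8\sigma^2}\Big)\quad\text{as }\sigma\to0,
\end{equation}
where $\ell$ is the minimal length in $\Lambda^\perp\setminus\Lambda$ and $N$ is the number of vectors attaining it. They also ask for the supremum of $\Rob_\sigma$ on the moduli space $\A_D$ of codes of a given type $D$ \cite[Problem 1.5]{MR}.

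Formula \eqref{eq:MR} concerns one lattice and vanishing noise, whereas in error correction the noise is given and the lattice varies, often with $n\to\infty$. The difficulty in that regime is \emph{degeneracy}: errors that differ by an element of $\Lambda$ are corrected together, and $\Lambda$ may have many short vectors. This spoils both standard estimates for classical lattices. The union bound \cite[Proposition 7.11]{MR} counts the same logical error many times and is unbounded on $\A_D$. The sphere-packing argument does not apply, because the set of corrected errors has infinite volume.

Our first aim is to give estimates that account for degeneracy and hold for all lattices, dimensions and noise levels. Our second aim is to apply them to the optimization problem, and in particular to decide when degeneracy helps.

\subsection{Summary of results}

For a type $D=(d_1,\ldots,d_n)$, put
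\[
\Delta\coloneqq d_1\cdots d_n,\qquad \delta\coloneqq\Delta^{1/n},\qquad s\coloneqq2\pi\sigma^2 .
\]
Thus $\Delta$ is the dimension of the code space, $\log\delta$ is the rate, and $s$ is the noise variance of a quadrature in units where $\hbar=1$.

\subsubsection{Theta series bounds}

For $t>0$, consider the ratio of theta series
\[
\T_\Lambda(t)\coloneqq\sum_{\lambda\in\Lambda}e^{-\pi|\lambda|^2/t}\Big/\sum_{\mu\in\Lambda^\perp}e^{-\pi|\mu|^2/t}.
\]

\begin{theorem}[Theorem \ref{thm:theta}]\label{thm:A}
For every GKP code and every $\sigma>0$,
\[
\T_\Lambda(4s)\le\Rob_\sigma(\Lambda)\le\T_\Lambda(s).
\]
The constants $4$ and $1$ are optimal for every code with $\Delta>1$.
\end{theorem}

Hence theta series determine the threshold value of $\sigma$ of any family of codes within a factor of $2$. As $\sigma\to0$, the left-hand side has the exponent of \eqref{eq:MR}. For a fixed code we also extend \eqref{eq:MR} to all orders (Proposition \ref{prop:orders}).

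The right-hand inequality is a short consequence of an inequality of Regev--Stephens-Davidowitz \cite{RS}. The new part is the left-hand one, a union bound divided by the theta series of the stabilizer lattice. For closest-point decoding of a classical lattice, which corresponds to replacing the numerator of $\T_\Lambda$ by $1$, bounds of this kind are due to Chung--Dadush--Liu--Peikert \cite{CDLP}.

Theorem \ref{thm:A} solves \cite[Problem 1.5]{MR} for $s\ge1$: the supremum is $1/\Delta$, and it is not attained if $\Delta>1$ (Corollary \ref{cor:large}).

\subsubsection{The optimal robustness}

Let $\Phi$ be the standard normal distribution function and set $\alpha\coloneqq1/(es\delta)$.

\begin{theorem}[Theorem \ref{thm:opt}]\label{thm:B}
Suppose that $\delta\ge3/2$ or that $s\le1/4$. Then, for $n\ge2$,
\[
\sup_{\A_D}\Rob_\sigma=\Phi\big(\sqrt n\log\alpha\big)+O\Big(\frac{\log n}{\sqrt n}\Big),
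\]
with an absolute implied constant. If $\delta\ge3/2$ and $1\le\alpha\le2$, then $\inf_{\A_D}\Fra_\sigma=n^{O(1)}e^{-n(\alpha-1-\log\alpha)}$ as $n\to\infty$.
\end{theorem}

The first statement covers every noise level for every type with $d_1\ge2$. The formulas are those of Ingber--Zamir--Feder \cite{IZF} and Poltyrev \cite{Pol} for classical lattices. The content of the theorem is that degenerate codes cannot improve on them.

The rate $\log(1/es)$, at which $\alpha=1$, is the coherent information computed by Holevo--Werner \cite{HW}. Harrington--Preskill \cite{HP} attained it with GKP codes for integer $\delta$, and that restriction was removed in \cite{SZJ,ZJ}. It has recently been shown to equal the quantum capacity when the noise is small \cite{Mele,Pir}. The explicit range in \cite[Corollary 2]{Pir} is $s\le(\sqrt7-1)/12\approx0.137$, enlarged slightly in an appendix there. Those converses apply to arbitrary codes. Ours applies only to GKP codes, but it reaches $s=1/4$, and it includes a strong converse and the second-order term (Corollary \ref{cor:rate}). This range contains the critical noise $s=1/2e\approx0.184$ for one qubit per mode. For stabilizer codes on finite Pauli channels, a strong converse is proved in \cite{Tom}.

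\subsubsection{Beyond the Harrington--Preskill bound}

Some hypothesis is needed in Theorem \ref{thm:B}.

\begin{theorem}[Theorem \ref{thm:beyond}]\label{thm:C}
For every $s$ with $1/\sqrt8<s\le1/e$, GKP codes achieve a rate strictly larger than $\log(1/es)$ with fragility tending to zero. They achieve a positive rate at $s=0.368>1/e=0.36787\ldots$.
\end{theorem}

Lin--Noh \cite{LN} found numerically that surface--GKP codes have a threshold very close to $s=1/e$, and raised the question of whether GKP codes can pass this value. Theorem \ref{thm:C} shows that they can, although our margin is small. The quantum capacity is now known to be positive beyond $1/e$ \cite{Mele,Lin}, and indeed for all $s<1/2$ \cite{Mele,GL}, through other kinds of input states. We know of no earlier proof for GKP codes.

\subsubsection{What remains open}

In Theorem \ref{thm:B}, the number $3/2$ can be replaced by any constant larger than $4/e\approx1.47$. By Theorem \ref{thm:C}, it cannot be replaced by a constant smaller than $\sqrt8/e\approx1.04$. We were not able to close this gap. Nor do we determine the supremum of the variances at which GKP codes have positive rate, which is at most $1/2$ \cite{NAJ}.

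\begin{problem}
Is $\log(1/es)$ the optimal rate of GKP codes for all $s\le1/\sqrt8$? Do GKP codes have positive rate for all $s<1/2$?
\end{problem}

\subsection{Organization of the paper}

Section \ref{sec:prelim} fixes the decoding model and derives three inequalities from the addition formula for theta functions. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections \ref{sec:theta}, \ref{sec:opt} and \ref{sec:beyond}.

\subsection{Notation and conventions}

Logarithms are natural unless a base is shown, $Q\coloneqq1-\Phi$, and $s$ always means $2\pi\sigma^2$. Lattices have full rank. We write $\det\Gamma$ for the covolume of a lattice $\Gamma$ and $\Gamma^*$ for its euclidean dual. Tori carry the Lebesgue measure, without normalization.

\section{Mathematical preliminaries: decoders and periodic Gaussians}\label{sec:prelim}

We recall the decoding model of \cite[Section 7]{MR}, see also \cite{CEA}, and then prove the inequalities for periodic Gaussians on which Theorems \ref{thm:A} and \ref{thm:B} rest.

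\subsection{Periodic Gaussians}

For a lattice $\Gamma\subset\R^m$ and $t>0$, let
\[
g_t(x)\coloneqq t^{-m/2}e^{-\pi|x|^2/t},\qquad
F_{\Gamma,t}(x)\coloneqq\sum_{\gamma\in\Gamma}g_t(x+\gamma),\qquad
\Theta_\Gamma(t)\coloneqq\sum_{\gamma\in\Gamma}e^{-\pi|\gamma|^2/t}.
\]
The noise $\rho_\sigma$ has density $g_s$, and $F_{\Gamma,t}$ is an even probability density on $\R^m/\Gamma$. Poisson summation and $g_t*g_t=g_{2t}$ give
\begin{gather}
F_{\Gamma,t}(x)=\frac1{\det\Gamma}\sum_{\xi\in\Gamma^*}e^{-\pi t|\xi|^2}e^{2\pi i\xi\cdot x},\label{eq:poisson}\\
\int_{\R^m/\Gamma}F_{\Gamma,t}(x)F_{\Gamma,t}(x+u)\,dx=F_{\Gamma,2t}(u).\label{eq:semigroup}
\end{gather}
Completing the square gives
\begin{equation}\label{eq:overlap}
\int_{\R^m}\sqrt{g_t(x)g_t(x+u)}\,dx=e^{-\pi|u|^2/4t}.
\end{equation}

\subsection{Codes and decoders}

Let $E$ be the imaginary part of the hermitian form on $V\cong\R^{2n}$, and let $\Lambda^\perp=\{\mu:E(\mu,\Lambda)\subset\Z\}$. By a \defn{GKP code} we mean a lattice $\Lambda\subset\Lambda^\perp$. We omit the semicharacter, which does not affect decoding. The code has \defn{type} $(d_1,\ldots,d_n)$, with $d_1\mid\cdots\mid d_n$, if
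\[
K\coloneqq\Lambda^\perp/\Lambda\cong\bigoplus_j(\Z/d_j\Z)^2.
\]
Then $\det\Lambda=\Delta$, $\det\Lambda^\perp=1/\Delta$ and $|K|=\Delta^2$. The codes of type $D$, up to unitary maps, form $\A_D$. Multiplication by $i$ is an isometry carrying $\Lambda^\perp$ to $\Lambda^*$ and $\Lambda$ to $(\Lambda^\perp)^*$. Hence \eqref{eq:poisson} gives
\begin{equation}\label{eq:duality}
F_{\Lambda^\perp,t}(0)=\Delta\,\Theta_\Lambda(1/t),\qquad \T_\Lambda(t)\T_\Lambda(1/t)=\Delta^{-2}.
\end{equation}

A \defn{correctable set} is a measurable set $G\subset V$ that meets each coset of $\Lambda^\perp$ in exactly one coset of $\Lambda$. These are the sets of errors on which some decoder succeeds. The projection $G/\Lambda\to V/\Lambda^\perp$ is a volume-preserving bijection, and
\begin{equation}\label{eq:R}
\Rob_\sigma(\Lambda)=\max_G\rho_\sigma(G)=\int_{V/\Lambda^\perp}\max_{k\in K}F_{\Lambda,s}(x+k)\,dx.
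\end{equation}
Translates of correctable sets are correctable, and a wider Gaussian is an average of translates of a narrower one. Therefore $\Rob_\sigma(\Lambda)$ is nonincreasing in $\sigma$. The \defn{closest-point decoder} corrects $v$ when the point of $\Lambda^\perp$ nearest to $v$ lies in $\Lambda$.

\subsection{Consequences of the addition formula}

Fix $\Gamma$ and write $F_t=F_{\Gamma,t}$. The classical addition formula reads
\begin{equation}\label{eq:addition}
F_{2t}(x+y)F_{2t}(x-y)=2^{-m}\sum_{c\in\frac12\Gamma/\Gamma}F_t(x+c)F_t(y+c).
\end{equation}
It follows from the identity
\[
|x+y+\gamma|^2+|x-y+\gamma'|^2=2\big|x+\tfrac{\gamma+\gamma'}2\big|^2+2\big|y+\tfrac{\gamma-\gamma'}2\big|^2,
\]
since $(\frac{\gamma+\gamma'}2,\frac{\gamma-\gamma'}2)$ runs once over the pairs in $\frac12\Gamma$ that are congruent modulo $\Gamma$.

\begin{lemma}[Regev--Stephens-Davidowitz \cite{RS}]\label{lem:RS}
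For all $x,y$ and $t>0$,
\[
F_t(x)F_t(y)\le\tfrac12F_t(0)\big(F_t(x+y)+F_t(x-y)\big).
\]
\end{lemma}

\begin{proof}
Let $b(x)$ be the vector $(2^{-m/2}F_{t/2}(x+c))_c$. By \eqref{eq:addition}, the left-hand side is $b(\frac{x+y}2)\cdot b(\frac{x-y}2)$ and the right-hand side is $\frac12|b(\frac{x+y}2)|^2+\frac12|b(\frac{x-y}2)|^2$.
\end{proof}

\begin{lemma}\label{lem:sqrt}
For all $u\in\R^m$ and $t>0$,
\begin{align}
\int_{\R^m/\Gamma}\sqrt{F_t(x)F_t(x+u)}\,dx&\le\frac{F_{4t}(u)}{F_{4t}(0)},\label{eq:bhat}\\
\Big(\int_{\R^m/\Gamma}\sqrt{F_t(x)}\,dx\Big)^2&\le\frac1{F_{4t}(0)}.\label{eq:half}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:semigroup}, $P\coloneqq F_{2t}^2/F_{4t}(0)$ is a probability density on the torus. By \eqref{eq:addition} with $y=0$, we have $P(x)=\sum_cw_cF_t(x+c)$ with $w_c>0$, and integrating shows that $\sum_cw_c=1$. The functions $(a,b)\mapsto\sqrt{ab}$ and $a\mapsto\sqrt a$ are concave, and both integrals are unchanged when $F_t$ is translated. So they can only increase when $F_t$ is replaced by $P$. After this replacement, the left-hand sides equal the right-hand sides, by \eqref{eq:semigroup} and $\int F_{2t}=1$.
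\end{proof}

\section{Robustness via theta series}\label{sec:theta}

Here we consider one code at a time. We begin with small noise, where a pairing argument on the half-balls used in \cite{MR} gives \eqref{eq:MR} to all orders. We then treat arbitrary noise.

\subsection{Small noise}

\begin{proposition}\label{prop:orders}
For every code with $\Delta>1$ there is $c>0$ such that
\[
\Fra_\sigma(\Lambda)=N\,Q(\ell/2\sigma)\big(1+O(e^{-c/\sigma^2})\big)\quad\text{as }\sigma\to0.
\]
\end{proposition}

\begin{proof}
The closest-point decoder gives $\Fra_\sigma\le\sum_{\mu\in\Lambda^\perp\setminus\Lambda}Q(|\mu|/2\sigma)$. The terms with $|\mu|>\ell$ have an exponentially smaller sum than the others, which proves the upper bound.

Now let $\mu$ range over the $N$ shortest vectors. Choose $r>0$ so that the balls of radius $r$ about the points $\mu/2$ are disjoint, and put
\[
A_\mu\coloneqq\{v:|v-\mu/2|<r,\ v\cdot\mu>\ell^2/2\}.
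\]
The $2N$ half-balls $A_\mu$ and $A_\mu-\mu$ are disjoint. For $v\in A_\mu$, a correctable set omits at least one of $v$ and $v-\mu$, and $g_s(v-\mu)\ge g_s(v)$. Hence $\Fra_\sigma\ge\sum_\mu\rho_\sigma(A_\mu)$. The half-space $v\cdot\mu>\ell^2/2$ has measure $Q(\ell/2\sigma)$. Its points outside $A_\mu$ satisfy $|v|^2\ge\ell^2/4+r^2$, so they have exponentially smaller measure.
\end{proof}

\subsection{Arbitrary noise}

\begin{theorem}\label{thm:theta}
For every code $\Lambda$ and every $\sigma>0$,
\[
\T_\Lambda(4s)\le\Rob_\sigma(\Lambda)\le\T_\Lambda(s).
\]
Suppose that $\Delta>1$. Then the second inequality is strict. Moreover, if $0<c<4$ then $\T_\Lambda(cs)>\Rob_\sigma(\Lambda)$ for all small $\sigma$, and if $c>1$ then $\Rob_\sigma(\Lambda)>\T_\Lambda(cs)$ for all large $\sigma$.
\end{theorem}

\begin{proof}
Write $F=F_{\Lambda,s}$ and $F^\perp=F_{\Lambda^\perp,s}=\sum_{k\in K}F(\cdot+k)$. We have
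\[
F^\perp(x)\le\Big(\max_kF(x+k)\Big)^{1/2}\sum_k\sqrt{F(x+k)}.
\]
Integrate over $V/\Lambda^\perp$, and apply the Cauchy--Schwarz inequality and \eqref{eq:R}. This gives
\[
\frac1{\Rob_\sigma(\Lambda)}\le\int_{V/\Lambda^\perp}\Big(\sum_k\sqrt{F(x+k)}\Big)^2dx=\sum_{u\in K}\int_{V/\Lambda}\sqrt{F(x)F(x+u)}\,dx.
\]
By \eqref{eq:bhat}, the last sum is at most $F_{\Lambda^\perp,4s}(0)/F_{\Lambda,4s}(0)=1/\T_\Lambda(4s)$. This is the first inequality.

Summing Lemma \ref{lem:RS} over $y\in K$ gives $F(x)F^\perp(0)\le F(0)F^\perp(x)$, that is, $F\le\T_\Lambda(s)F^\perp$. With \eqref{eq:R}, this is the second inequality. If equality holds, then the real-analytic function $F-\T_\Lambda(s)F^\perp$ vanishes on a set of positive measure, and hence everywhere. Then $F$ is $\Lambda^\perp$-periodic. Since no coefficient in \eqref{eq:poisson} vanishes, this forces $\Lambda=\Lambda^\perp$.

We turn to the constants. As $t\to0$, we have $1-\T_\Lambda(t)\sim Ne^{-\pi\ell^2/t}$. On the other hand, $\Fra_\sigma=\exp(-\pi\ell^2/4s+o(1/s))$ by Proposition \ref{prop:orders}. This proves the claim for $c<4$.

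As $s\to\infty$, the same asymptotic for $\T_\Lambda$ and \eqref{eq:duality} give $\T_\Lambda(cs)-\Delta^{-2}=O(e^{-\pi cs\ell^2})$. The function $f=F-\Delta^{-2}F^\perp$ sums to zero on each $K$-orbit, so $\max_kf(x+k)\ge\frac1{2\Delta^2}\sum_k|f(x+k)|$. Take $\xi\in\Lambda^*\setminus(\Lambda^\perp)^*$ of length $\ell$. Then
\[
\Rob_\sigma(\Lambda)-\Delta^{-2}\ge\frac1{2\Delta^2}\int_{V/\Lambda}|f|\ge\frac1{2\Delta^2}\Big|\int_{V/\Lambda}f(x)e^{-2\pi i\xi\cdot x}dx\Big|=\frac{e^{-\pi s\ell^2}}{2\Delta^2}.
\]
This proves the claim for $c>1$.
\end{proof}

\begin{corollary}\label{cor:large}
Let $D$ be a type with $\Delta>1$. If $s\ge1$, then $\sup_{\A_D}\Rob_\sigma=1/\Delta$ and the supremum is not attained. If $s\le1/4$, then $\inf_{\A_D}\Rob_\sigma=1/\Delta$.
\end{corollary}

\begin{proof}
By \eqref{eq:duality}, $\T_\Lambda(1)=1/\Delta$. Theorem \ref{thm:theta} and monotonicity in $\sigma$ give $\Rob_\sigma<1/\Delta$ for $s\ge1$, and $\Rob_\sigma\ge1/\Delta$ for $s\le1/4$. Now consider
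\[
\Lambda=\bigoplus_j\big(ad_j\Z\oplus a^{-1}\Z\big),\qquad\Lambda^\perp=\bigoplus_j\big(a\Z\oplus(ad_j)^{-1}\Z\big).
\]
As $a\to\infty$, we have $\T_\Lambda(t)\to1/\Delta$ for every $t$. Hence $\Rob_\sigma(\Lambda)\to1/\Delta$ by Theorem \ref{thm:theta}.
\end{proof}

The range $s\ge1$ cannot be enlarged. Indeed, $\Lambda=\sqrt d\,\Z^{2n}$ corrects a centered cube of volume $1/\Delta$, so $\liminf_{d\to\infty}\Delta\Rob_\sigma(\Lambda)\ge g_s(0)=s^{-n}$.

\section{Optimization on the moduli space}\label{sec:opt}

We now let the code vary in $\A_D$. Recall that $\alpha=1/(es\delta)$.

\begin{theorem}\label{thm:opt}
There are absolute constants $C$ and $n_0$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $n\ge2$, and $\delta\ge3/2$ or $s\le1/4$, then
\[
\Big|\sup_{\A_D}\Rob_\sigma-\Phi(\sqrt n\log\alpha)\Big|\le C\,\frac{\log n}{\sqrt n}.
\]
\item If $n\ge n_0$, $\delta\ge3/2$ and $1\le\alpha\le2$, then
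\[
n^{-4}e^{-n(\alpha-1-\log\alpha)}\le\inf_{\A_D}\Fra_\sigma\le e^{-n(\alpha-1-\log\alpha)}.
\]
\end{enumerate}
\end{theorem}

The proof compares a bound valid for every code with an average over codes. Both are expressed through the function
\[
Y_t(v)\coloneqq\log\frac{\Delta}{g_t(v)}=\frac{\pi|v|^2}{t}+n\log(\delta t).
\]

\subsection{A sphere-packing bound for degenerate codes}

A set of volume $1/\Delta$ meets $\{Y_s\ge y\}$ in probability at most $e^{-y}$. A correctable set has infinite volume, but it obeys almost the same bound.

\begin{proposition}\label{prop:converse}
Let $s\le1/4$. For every code, every correctable set $G$ and every $y\in\R$,
\[
\rho_\sigma\big(G\cap\{Y_s\ge y\}\big)\le e^{-y/3}.
\]
\end{proposition}

\begin{proof}
Put $\tau=\Delta e^{-y}$, so that $\{Y_s\ge y\}=\{g_s\le\tau\}$. On $V/\Lambda$, define
\[
f(x)\coloneqq\sum_{\substack{\lambda\in\Lambda\\ g_s(x+\lambda)\le\tau}}g_s(x+\lambda),\qquad
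\Psi(x)\coloneqq\sum_{\lambda\in\Lambda}\sqrt{g_s(x+\lambda)}.
\]
The probability to be bounded is $\int_{G/\Lambda}f$. We have $f\le F_{\Lambda^\perp,s}$ and $f\le\sqrt\tau\,\Psi$, so
\[
f\le\big(\sqrt{F_{\Lambda^\perp,s}}\big)^{2/3}\big(\tau\Psi^2\big)^{1/3}.
\]
H\"older's inequality and the bijection $G/\Lambda\to V/\Lambda^\perp$ give
\[
\Big(\int_{G/\Lambda}f\Big)^3\le\tau\Big(\int_{V/\Lambda^\perp}\sqrt{F_{\Lambda^\perp,s}}\Big)^2\int_{V/\Lambda}\Psi^2.
\]
By \eqref{eq:overlap}, the last integral equals $\Theta_\Lambda(4s)$. By \eqref{eq:half} and \eqref{eq:duality}, the squared integral is at most $1/(\Delta\,\Theta_\Lambda(1/4s))$. Therefore
\[
\Big(\int_{G/\Lambda}f\Big)^3\le e^{-y}\,\frac{\Theta_\Lambda(4s)}{\Theta_\Lambda(1/4s)}\le e^{-y},
\]
because $\Theta_\Lambda$ is increasing and $4s\le1/4s$.
\end{proof}

In the last ratio, the numerator measures how many errors the stabilizer identifies. The denominator measures the price of this, which is that the syndrome is less uniform.

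\subsection{Random codes}

We use the mean value theorem of Buser--Sarnak \cite{BS}, in the form stated in \cite{HP}. It says that, for the $\Sp(V)$-invariant probability measure on lattices with $\Lambda=\Lambda^\perp$, the mean number of nonzero lattice points in a centered ball is the volume of the ball. The averaging argument below is that of \cite{Pol,HP}, carried out for an arbitrary type.

\begin{proposition}\label{prop:random}
For every type $D$ and all $\sigma,t>0$,
\[
\inf_{\A_D}\Fra_\sigma\le\int_V\min(1,e^{Y_t})\,d\rho_\sigma.
\]
\end{proposition}

\begin{proof}
Fix $\Lambda$ of type $D$. A symplectic basis provides a lattice $\Lambda_0=\Lambda_0^\perp$ with $\Lambda\subset\Lambda_0\subset\Lambda^\perp\subset d_n^{-1}\Lambda_0$. The common stabilizer of $\Lambda$ and $\Lambda_0$ has finite index in $\Sp(\Lambda_0)\cong\Sp(2n,\Z)$. So the quotient of $\Sp(V)$ by this stabilizer has an invariant probability measure. Let $U$ be distributed according to it, and let $\nu(A)$ be the mean number of nonzero points of $U\Lambda^\perp$ in a Borel set $A$.

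The measure $\nu$ is finite on balls, by the mean value theorem for $U\Lambda_0$. It is invariant under $\Sp(V)$, which is transitive on $V\setminus\{0\}$. Hence $\nu=c\vol$ for a constant $c$. To find $c$, divide the number of nonzero points of $U\Lambda^\perp$ in a centered ball by the volume of the ball, and let the radius grow. This ratio has mean $c$ and tends pointwise to $\Delta$. It is dominated by the same ratio for $d_n^{-1}U\Lambda_0$, whose mean and pointwise limit are both $d_n^{2n}$. The generalized dominated convergence theorem gives $c=\Delta$.

The closest-point decoder of $U\Lambda$ can fail at $v$ only if the closed ball of radius $|v|$ about $v$ contains a nonzero point of $U\Lambda^\perp$. A ball of this radius has volume at most $1/g_t(v)$, since $g_t\ge g_t(v)$ on the centered one. So the probability over $U$ of a failure at $v$ is at most $\min(1,\Delta/g_t(v))$. Integrating over $v$ proves the claim.
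\end{proof}

\subsection{Comparison of the two bounds}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
(i) Under $\rho_\sigma$, the variable $\pi|v|^2/s$ is a sum of $n$ independent exponential variables of mean $1$, and $Y_s=\pi|v|^2/s-n-n\log\alpha$. By the Berry--Esseen theorem, there is an absolute constant $C_1$ with
\begin{equation}\label{eq:BE}
\big|\rho_\sigma(Y_s\le y)-\Phi(\sqrt n\log\alpha)\big|\le\frac{C_1+|y|}{\sqrt n}\quad\text{for all }y\in\R.
\end{equation}
Proposition \ref{prop:random} with $t=s$ gives, for every $s$,
\[
\sup_{\A_D}\Rob_\sigma\ge\rho_\sigma\big(Y_s\le-\tfrac12\log n\big)-n^{-1/2}.
\]
Proposition \ref{prop:converse} gives, for $s\le1/4$,
\[
\sup_{\A_D}\Rob_\sigma\le\rho_\sigma\big(Y_s\le\tfrac32\log n\big)+n^{-1/2}.
\]
In view of \eqref{eq:BE}, only the upper bound for $s>1/4$ and $\delta\ge3/2$ remains. There the robustness is at most its value at $s=1/4$, where $\alpha\le8/(3e)<1$. Since $\Phi(\sqrt n\log(8/(3e)))=O(n^{-1/2})$, that value is $O(\log n/\sqrt n)$.

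(ii) Put $t=\alpha s=1/(e\delta)$, so that $t<1/4$ and $Y_t=\pi|v|^2/t-n$. With $\beta=\alpha-1-\log\alpha$, we have
\begin{equation}\label{eq:tilt}
g_s=e^{-n\beta}e^{-(\alpha-1)Y_t}g_t.
\end{equation}
Since $0\le\alpha-1\le1$, we have $\min(1,e^{Y_t})\le e^{(\alpha-1)Y_t}$. The upper bound follows from Proposition \ref{prop:random} and \eqref{eq:tilt}.

For the lower bound, consider the shell $A=\{3\log n\le Y_t\le3\log n+1\}$. Under $g_t$, the variable $Y_t+n$ has density $x^{n-1}e^{-x}/(n-1)!$. By Stirling's formula, the $g_t$-mass of $A$ is asymptotic to $(2\pi n)^{-1/2}$. By Proposition \ref{prop:converse} at noise level $t$, any correctable set $G$ contains at most $1/n$ of this mass. On $A$, equation \eqref{eq:tilt} gives $g_s\ge e^{-n\beta-1}n^{-3}g_t$. Hence $\rho_\sigma(A\setminus G)\ge n^{-4}e^{-n\beta}$ once $n$ exceeds an absolute constant.
\end{proof}

Every positive integer $\Delta$ occurs for the type $(1,\ldots,1,\Delta)$. Solving part (i) for $\Delta$ therefore gives the following.

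\begin{corollary}\label{cor:rate}
Fix $s\le1/4$ and $0<\e<1$. The largest dimension $\Delta$ of an $n$-mode GKP code with fragility at most $\e$ satisfies
\[
\log\Delta=n\log\frac1{es}+\sqrt n\,\Phi^{-1}(\e)+O(\log n).
\]
\end{corollary}

\section{Concatenation beyond the Harrington--Preskill bound}\label{sec:beyond}

This last section shows that degeneracy does help at low rates. We say that a code \defn{encodes $k$ qubits} if its type is $(1,\ldots,1,2,\ldots,2)$ with $k$ entries equal to $2$.

\begin{theorem}\label{thm:beyond}
In each of the following cases there are $n$-mode GKP codes encoding $k$ qubits whose fragility tends to $0$ as $n\to\infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $s=2^{-\kappa}/e+\e$ and $k\le(\kappa+\e)n$, where $0\le\kappa<\log_2(\sqrt8/e)$ is arbitrary and $\e>0$ depends only on $\kappa$.
\item $s=0.368$ and $k\le n/20000$.
\end{enumerate}
\end{theorem}

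We concatenate a fixed inner code with a random stabilizer code. This is how DiVincenzo--Shor--Smolin \cite{DSS} passed the hashing bound for qubits. Subramanian--Zheng--Jiang \cite{SZJ} showed that concatenated square GKP codes approach the rate $\log(1/es)$ as the inner dimension grows. The observation behind (i) is that the approach is from above when $s^2>1/8$.

\subsection{Random outer codes}

For a lattice $\Gamma\subset\R^m$, let
\[
h(\Gamma)\coloneqq-\int_{\R^m/\Gamma}F_{\Gamma,s}\log F_{\Gamma,s}
\]
be the entropy of the noise modulo $\Gamma$. It is continuous in $s$, invariant under isometries and additive under orthogonal sums. The next lemma is the usual hashing argument, with the inner syndromes kept as side information.

\begin{lemma}\label{lem:hash}
Let $\Lambda_1$ be a code of type $(1,\ldots,1,d)$, with $d$ even and squarefree. For $q\mid d$, put
\[
\Lambda_q\coloneqq\{\mu\in\Lambda_1^\perp:q\mu\in\Lambda_1\},\qquad H_q\coloneqq h(\Lambda_1)-h(\Lambda_q).
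\]
Let $0\le\kappa<1$, and suppose that
\begin{equation}\label{eq:hash}
H_q+\kappa\log2-\log q<0\quad\text{for every divisor $q>1$ of $d$}.
\end{equation}
Then, for $k\le\kappa M$, there are codes $\Lambda\supset\Lambda_1^{\oplus M}$ encoding $k$ qubits with $\Fra_\sigma(\Lambda)\to0$ as $M\to\infty$.
\end{lemma}

\begin{proof}
The group $(\Lambda_1^\perp/\Lambda_1)^M$ is the orthogonal sum, over the primes $p\mid d$, of symplectic $\mathbb F_p$-spaces of dimension $2M$. In these spaces choose independent, uniformly random isotropic subspaces $S_p$, of dimension $M-k$ for $p=2$ and $M$ for odd $p$. Let $\Lambda$ be the preimage of $S=\bigoplus_pS_p$. Then $\Lambda^\perp$ is the preimage of $S^\perp$, and $\Lambda^\perp/\Lambda\cong(\Z/2\Z)^{2k}$. So $\Lambda$ encodes $k$ qubits.

Symplectic groups are transitive on nonzero vectors. Hence a given nonzero vector lies in $S_p^\perp$ with probability at most $p^{-\dim S_p}$, and a given element of order $q$ lies in $S^\perp$ with probability at most $2^kq^{-M}$.

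Let $F_q$ be the periodization of $g_s$ over $\Lambda_q^{\oplus M}$. Decode by maximizing $F_1$ on each coset of $\Lambda^\perp$. This can fail at $v$ only if $F_1(v+a)\ge F_1(v)$ for some nonzero $a\in S^\perp$. Since $F_q(v)=\sum_{qa=0}F_1(v+a)$, at most $F_q(v)/F_1(v)$ elements $a$ of order $q$ satisfy this inequality. The mean fragility is therefore at most
\[
\sum_{q\mid d,\ q>1}\int\min\Big(1,\ 2^{\kappa M}q^{-M}\frac{F_q}{F_1}\Big)d\rho_\sigma.
\]
Under $\rho_\sigma$, the variable $\log(F_q/F_1)$ is a sum of $M$ independent, identically distributed, bounded variables of mean $H_q$. By \eqref{eq:hash} and the law of large numbers, each integral tends to $0$.
\end{proof}

\subsection{Square inner codes}

\begin{lemma}\label{lem:entropy}
For all $a>0$,
\begin{align}
h(a\Z)&\le\tfrac12\log(es)-2(\log2)\,Q(a/2\sigma),\label{eq:h1}\\
h(a\Z)&\ge\tfrac12\log(es)-\sum_{j\ne0}e^{-\pi a^2j^2/4s},\label{eq:h2}\\
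h(a\Z)&\ge\log a-\log\sum_{j\in\Z}e^{-2\pi sj^2/a^2}.\label{eq:h3}
\end{align}
\end{lemma}

\begin{proof}
Write $F=F_{a\Z,s}$ and let $x\in\R$ have density $g_s$. Then
\[
h(a\Z)=\tfrac12\log(es)-\EE\log\big(F(x)/g_s(x)\big).
\]
The ratio $F/g_s$ is at least $1$ everywhere, and at least $2$ when $|x|\ge a/2$. This gives \eqref{eq:h1}. For \eqref{eq:h2}, use $\log(1+\sum_jy_j)\le\sum_j\sqrt{y_j}$ and \eqref{eq:overlap}. For \eqref{eq:h3}, Jensen's inequality gives $h(a\Z)\ge-\log\int F^2$, and the integral is computed from \eqref{eq:poisson}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:beyond}\textup{(i)}]
First take $s=2^{-\kappa}/e$, so that $s^2>1/8$ and $\log(es)=-\kappa\log2$. Let $d=2p$ with $p$ an odd prime, and let $\Lambda_1=\sqrt d\,\Z^2$. Then
\[
H_q=2h\big(\sqrt d\,\Z\big)-2h\big((\sqrt d/q)\Z\big).
\]
We bound the first term by \eqref{eq:h1}. We bound the second by \eqref{eq:h2} for $q=2$, and by \eqref{eq:h3} for $q=p$ and $q=d$. As $p\to\infty$, the left-hand side of \eqref{eq:hash} is then at most $(\kappa-1)\log2+o(1)$ for $q=2$, and at most $-\log2+o(1)$ for $q=p$. For $q=d$ it is at most
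\[
2\log\sum_{j\in\Z}e^{-2\pi sdj^2}-4(\log2)\,Q\big(\sqrt d/2\sigma\big).
\]
Here the first term is $O(e^{-2\pi sd})$, and the subtracted term is $\exp(-\pi d/4s+o(d))$. Since $s^2>1/8$, we have $2\pi s>\pi/4s$, so the difference is negative for large $p$.

Fix $p$ for which all three inequalities \eqref{eq:hash} hold. By continuity, they still hold when $s$ and $\kappa$ are both increased by a small $\e>0$. Lemma \ref{lem:hash} with $M=n$ completes the proof.
\end{proof}

\subsection{An explicit two-mode inner code}

For (ii) we need the entropies exactly. For $0<x<1$, put
\[
J(x)\coloneqq\sum_{k\ge1}\frac{2(-1)^{k-1}x^{k(k+1)/2}-x^k}{k(1-x^k)}.
\]

\begin{lemma}\label{lem:J}
We have $h(a\Z)=\log a-J(e^{-2\pi s/a^2})$.
\end{lemma}

\begin{proof}
Let $z=e^{-\pi s/a^2}$ and $\vartheta(y)=aF_{a\Z,s}(ay)$. By \eqref{eq:poisson} and the Jacobi triple product,
\[
\vartheta(y)=\sum_{j\in\Z}z^{j^2}e^{2\pi ijy}=\prod_{j\ge1}(1-z^{2j})\big|1+z^{2j-1}e^{2\pi iy}\big|^2.
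\]
Expanding the logarithms and summing over $j$ gives
\[
\log\vartheta(y)=\sum_{k\ge1}\frac{2(-1)^{k-1}z^k\cos(2\pi ky)-z^{2k}}{k(1-z^{2k})}.
\]
Since $\int_0^1\vartheta(y)\cos(2\pi ky)\,dy=z^{k^2}$, we get $\log a-h(a\Z)=\int_0^1\vartheta\log\vartheta=J(z^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:beyond}\textup{(ii)}]
The inner code is a squeezed form of the tesseract code of \cite{RSG}. Write $V=\R^2\oplus\R^2$, with $E((x,y),(x',y'))=x\cdot y'-y\cdot x'$. Let
\[
\Gamma'=\sqrt{3/2}\,\Z^2,\qquad\Gamma=\sqrt{3/2}\,\{(i,j)\in\Z^2:i+j\text{ even}\},\qquad\Lambda_1=\Gamma\oplus(\Gamma')^*.
\]
Then $\Lambda_1^\perp=\Gamma'\oplus\Gamma^*$, so $\Lambda_1$ has type $(1,2)$. The lattice $\Gamma$ is isometric to $\sqrt3\,\Z^2$. Thus $\Lambda_1$ has an orthogonal basis with squared lengths $3,3,\frac23,\frac23$, and $\Lambda_1^\perp$ has one with squared lengths $\frac32,\frac32,\frac13,\frac13$. By Lemma \ref{lem:J}, $H_2=2\log2-2\Sigma$, where
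\[
\Sigma=J(e^{-2\pi s/3})+J(e^{-3\pi s})-J(e^{-4\pi s/3})-J(e^{-6\pi s}).
\]
For $x<1/2$, the terms of $J(x)$ with $k>20$ have absolute sum less than $2\cdot10^{-7}$. At $s=0.368$, summing the first twenty terms gives the following values, each correct to within $10^{-6}$:
\[
\begin{array}{c|cccc}
 & e^{-2\pi s/3} & e^{-3\pi s} & e^{-4\pi s/3} & e^{-6\pi s}\\ \hline
x & 0.462672 & 0.031169 & 0.214065 & 0.000972\\
J(x) & 0.550151 & 0.031645 & 0.234204 & 0.000972
\end{array}
\]
Hence $\Sigma\ge0.346616$, and
\[
\log2-H_2=2\Sigma-\log2>8\cdot10^{-5}>10^{-4}\log2.
\]
So Lemma \ref{lem:hash} applies with $d=2$, $\kappa=10^{-4}$ and $M=\lfloor n/2\rfloor$. If $n$ is odd, we add one mode with lattice $\Z^2$, which changes neither $k$ nor the fragility.
\end{proof}

\end{document}
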